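\documentclass[conference,onecolumn,10pt]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\KS}{\mathsf{KS1}}
\newcommand{\ttt}{\mathsf{t}}
\newcommand{\fff}{\mathsf{f}}
\newcommand{\ai}{\mathsf{ai}}
\newcommand{\sw}{\mathsf{s}}
\newcommand{\mix}{\mathsf{mix}}
\newcommand{\me}{\mathsf{m}}
\newcommand{\wk}{\mathsf{w}}
\newcommand{\ac}{\mathsf{ac}}
\newcommand{\cfa}{\mathsf{c}_\forall}
\newcommand{\dual}[1]{\overline{#1}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\holds}{\mathrel{\triangleright}}
\newcommand{\short}{\rightsquigarrow}
\newcommand{\zero}{\mathrm{zero}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\pt}{\mathrm{put}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\jump}{\mathrm{jump}}
\newcommand{\bfit}[1]{\textbf{\textit{#1}}}

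\begin{document}

\title{The Cost of Decomposition for First-order\\ Deep Inference and Combinatorial Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hughes, Stra{\ss}burger and Wu connect first-order combinatorial proofs to the deep inference system $\KS$ by a decomposition theorem, which they obtain through cut elimination and without a size bound. We give a direct decomposition with the optimal number of exponentials. The cost is governed by one direction of one equation of $\KS$, the shift from $(\exists x.A)\wedge B$ to $\exists x.(A\wedge B)$. A proof of size $n$ with $k$ shifts has a decomposed form, and hence a combinatorial proof, whose size is $(k+1)$-fold exponential in $O(n^2)$. For every $k$, all $k+1$ exponentials are necessary. Decomposition is thus singly exponential without shifts and non-elementary in general, even for formulas with one universal quantifier. We also show that the six-phase normal form stated by those authors does not always exist, and repair it by merging two adjacent phases.
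\end{abstract}

\section{Introduction}

Normal forms have been central to first-order proof theory since Herbrand~\cite{herbrand} and Gentzen~\cite{gentzen}. They expose the content of a proof, but they have a price. Statman~\cite{statman} and Orevkov~\cite{orevkov} showed that removing cuts can enlarge a proof by more than any fixed tower of exponentials. So for each new normal form we need to know both that it exists and what it costs.

\emph{Combinatorial proofs}, due to Hughes~\cite{pws,fopws}, present a proof as a graph homomorphism, and are meant to serve as a common representation for proofs from different calculi. Hughes, Stra{\ss}burger and Wu~\cite{HSW} gave their first-order version a syntactic counterpart. Building on the systems of Br\"unnler~\cite{brunnler} and Ralph~\cite{ralph}, they introduced the cut-free deep inference system $\KS$. They showed that combinatorial proofs correspond to the \emph{decomposed} proofs of $\KS$, in which a linear part is followed by contractions and weakenings, and that every theorem has a decomposed proof. Their argument translates a $\KS$-proof into the sequent calculus with cuts and then eliminates the cuts. No bound is stated, and the standard estimates for this route are non-elementary. Since $\KS$ is already cut-free, it is natural to ask how much of this cost is real.

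We answer this question. The decisive inference is hidden in the formula equivalence of $\KS$. It is the step
\begin{equation}\label{eq:shift}
(\exists x.A)\wedge B\;\to\;\exists x.(A\wedge B)\qquad\text{($x$ not free in $B$)},
\end{equation}
which we call a \emph{shift}. All other inferences together cost one exponential, and each shift costs one more. We prove both the upper and the lower bound, uniformly in the number of shifts. Our normal form has five phases. This corrects the six-phase form of \cite[Theorem~17]{HSW}, to which we give a counterexample.

It is known that moving quantifiers can shorten proofs. Baaz and Leitsch~\cite{BL} showed that prenexing can have a non-elementary effect on Herbrand complexity. Aguilera and Baaz~\cite{AB} obtained a non-elementary speed-up by adding deep prenexing rules to the cut-free sequent calculus (see also~\cite{BG26}). Allett~\cite{allett} developed this phenomenon in deep inference, with a decomposition theorem based on epsilon-terms. The argument of~\cite{AB} prenexes cut formulas completely, so it needs the step from $(\forall x.A)\wedge B$ to $\forall x.(A\wedge B)$, which is not a rule of $\KS$. From~\cite{BL,AB} we take the idea of turning a cut into a disjunct that becomes false when an eigenvariable is identified with a witness. What is new in our lower bound is that this can be done with~\eqref{eq:shift} alone, used once per exponential, and that the bound holds against decomposed proofs, which may themselves contain shifts. In propositional logic, cut-free deep inference was already known to be exponentially more concise than the cut-free sequent calculus~\cite{BrG,das}.

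\medskip
\noindent{\bf Outline:} Section~\ref{sec:prelim} fixes the definitions and Section~\ref{sec:main} states the results. Sections~\ref{sec:tableaux}--\ref{sec:steps} develop the upper bound, and Sections~\ref{sec:short} and~\ref{sec:lower} contain the lower bound and the counterexample. Section~\ref{sec:summary} assembles the proofs.

\section{Preliminaries: System $\KS$}\label{sec:prelim}

\subsection{Formulas and Rules}

We work in first-order logic without equality. A \bfit{literal} has the form $p(\vec t\,)$ or $\dual p(\vec t\,)$, and an \bfit{atom} is a literal, $\ttt$ or $\fff$. Formulas are built from atoms with $\wedge,\vee,\exists,\forall$. The negation $\dual A$ is given by De Morgan duality, and $A\imp B$ means $\dual A\vee B$. We identify formulas that differ only in the names of bound variables, and substitution $A[x/t]$ avoids capture.

The rules of $\KS$~\cite{HSW} are in Figure~\ref{fig:KS1}. A \bfit{step} applies a rule to one subformula occurrence, its \bfit{redex}. A \bfit{derivation} is a sequence of formulas, called \bfit{lines}, connected by steps, and a \bfit{proof} of $A$ is a derivation from $\ttt$ to $A$. The term $t$ in an $\exists$-step is its \bfit{witness}. If $x$ is not free in $A$, we take it to be a fixed free variable $o$, so a witness is never larger than the premise of its step. Each literal and each $\forall$ in the premise of a step has an evident \bfit{descendant} in the conclusion. In a formula, a quantifier is \bfit{above} everything in its scope.

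\begin{figure}[t]
\[
\begin{array}{l@{\quad}l@{\qquad\qquad}l@{\quad}l}
\multicolumn{2}{l}{\text{\emph{Linear rules}}}&\multicolumn{2}{l}{\text{\emph{Resource rules}}}\\
\forall&\ttt\to\forall x.\ttt&\wk&A\to A\vee B\\
\ai&\ttt\to a\vee\dual a&\wk_\forall&A\to\forall x.A\quad\text{($x$ not free in $A$)}\\
\ttt&A\to A\wedge\ttt&\ac&a\vee a\to a\\
\sw&A\wedge(B\vee C)\to(A\wedge B)\vee C&\cfa&\forall x.\forall x.A\to\forall x.A\\
\mix&A\wedge B\to A\vee B&\me&(A\wedge C)\vee(B\wedge D)\to(A\vee B)\wedge(C\vee D)\\
\exists&A[x/t]\to\exists x.A&\me_{\mathsf Q}&(\mathsf Qx.A)\vee(\mathsf Qx.B)\to\mathsf Qx.(A\vee B)
\end{array}
\]
\[
\begin{array}{c}
\text{\emph{Equations}, which count as both linear and resource rules}\\
A\circ B\equiv B\circ A\qquad(A\circ B)\circ C\equiv A\circ(B\circ C)\qquad \mathsf Qx.\mathsf Qy.A\equiv\mathsf Qy.\mathsf Qx.A\\
\forall x.(A\vee B)\equiv(\forall x.A)\vee B\qquad\exists x.(A\wedge B)\equiv(\exists x.A)\wedge B\qquad\text{($x$ not free in $B$)}
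\end{array}
\]
\caption{System $\KS$. Here $a$ is an atom, $\circ\in\{\wedge,\vee\}$ and $\mathsf Q\in\{\forall,\exists\}$.}
\label{fig:KS1}
\end{figure}

\subsection{Size and Shifts}

The \bfit{size} $|A|$ of a formula or term is its number of symbols. The size of a derivation is the sum of the sizes of its lines. We put $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$.

For us, an $\equiv$-step applies a single equation, in either direction. It is a \bfit{shift} if it is an instance of~\eqref{eq:shift}. The converse of~\eqref{eq:shift} is not a shift, and neither is any step that moves a $\forall$. In~\cite{HSW} one step may apply many equations. Such a step splits into polynomially many of ours: on both sides, move $\forall$ out of disjunctions and $\exists$ out of conjunctions as far as possible, and then sort the disjunctions, conjunctions and quantifier blocks. Hence the two conventions give polynomially related sizes.

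\subsection{Decomposed Proofs and Combinatorial Proofs}

A proof of $A$ is \bfit{decomposed} if it consists of a proof of some formula $C$ by linear rules, followed by a derivation from $C$ to $A$ by resource rules. We call $C$ the \bfit{middle formula}. The \bfit{width} of the proof is the number of atoms and quantifiers in~$C$.

The graph of a formula has one vertex for each atom and each quantifier. A combinatorial proof of $A$ is a skew bifibration from a linked graph, called a fonet, to the graph of $A$, preserving labels up to the names of bound variables~\cite{fopws,HSW}. We do not need the details, only the following two results. Neither depends on the six-phase theorem. (Result numbers refer to the long version of~\cite{HSW}.)

\begin{thm}[{\cite[Theorem~19]{HSW}}]\label{thm:CP}
A combinatorial proof of $A$ with fonet $\mathcal C$ yields a decomposed proof of $A$ whose middle formula has graph $\mathcal C$, up to variable names. Conversely, a decomposed proof of $A$ with $\fff$-free middle formula $C$ yields a combinatorial proof of $A$ whose fonet is, up to variable names, the graph of $C$.
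\end{thm}

\begin{lemma}[{\cite[Lemma~23]{HSW}}]\label{lem:MLL}
If $C$ is provable by linear rules, then $\vdash C$ is provable with the axioms $\vdash a,\dual a$ and $\vdash\ttt$ and the following rules, where $y$ is not free in $\Gamma$:
\[
\frac{\vdash\Gamma}{\vdash\Gamma,\fff}\qquad
\frac{\vdash\Gamma\quad\vdash\Delta}{\vdash\Gamma,\Delta}\qquad
\frac{\vdash\Gamma,A,B}{\vdash\Gamma,A\vee B}\qquad
\frac{\vdash\Gamma,A\quad\vdash B,\Delta}{\vdash\Gamma,A\wedge B,\Delta}\qquad
\frac{\vdash\Gamma,A[x/t]}{\vdash\Gamma,\exists x.A}\qquad
\frac{\vdash\Gamma,A}{\vdash\Gamma,\forall y.A}
\]
\end{lemma}

\section{Main Results}\label{sec:main}

Our first result is a decomposition theorem with an explicit bound.

\begin{thm}\label{thm:upper}
There is a constant $c$ with the following property. If $A$ has a $\KS$-proof of size $n$ with $k$ shifts, then there are $\fff$-free formulas $A_1,\dots,A_4$ and a shift-free proof
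\begin{equation}\label{eq:five}
\ttt\xrightarrow{\ \forall,\ai,\ttt\ }A_4\xrightarrow{\ \sw,\exists,\equiv\ }A_3\xrightarrow{\ \me,\me_\forall,\me_\exists,\equiv\ }A_2\xrightarrow{\ \ac\ }A_1\xrightarrow{\ \wk,\equiv\ }A
\end{equation}
of size at most $\exp_{k+1}(cn^2)$.
\end{thm}

Each arrow stands for a derivation using only the rules written on it. Thus~\eqref{eq:five} is decomposed, with middle formula $A_3$. Our second result says that no exponential can be saved, even if we accept any decomposed proof and count only its width.

\begin{thm}\label{thm:lower}
There are a polynomial $\pi$ and closed formulas $A_{k,n}$ for $k\ge0$ and $n\ge1$, each with a single universal quantifier, such that
\begin{enumerate}
\item $A_{k,n}$ has a $\KS$-proof with $k$ shifts and size at most $\pi(k+n)$;
\item every decomposed proof of $A_{k,n}$ has width at least $\exp_{k+1}(n)$.
\end{enumerate}
\end{thm}

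Let $D_k(n)$ be the least number such that every formula with a $\KS$-proof of size at most $n$ and at most $k$ shifts has a decomposed proof of size at most $D_k(n)$. Define $D(n)$ in the same way with no limit on shifts.

\begin{cor}\label{cor:cost}
For each fixed $k\ge 0$ we have $D_k(n)=\exp_{k+1}(n^{\Theta(1)})$. The function $D(n)$ grows as a tower of exponentials of height $n^{\Theta(1)}$. The same holds for combinatorial proofs in place of decomposed proofs, measured by the number of vertices of the fonet.
\end{cor}

The number of shifts also gives a strict hierarchy inside $\KS$.

\begin{cor}\label{cor:hierarchy}
For $j<k$, every $\KS$-proof of $A_{k,n}$ with $j$ shifts has size at least $\sqrt{\exp_{k-j}(n)/c}$.
\end{cor}

Finally, \cite[Theorem~17]{HSW} states a normal form in which the second phase of~\eqref{eq:five} is split into a $\{\sw,\mix,\equiv\}$-phase followed by an $\{\exists\}$-phase, with $\cfa$ and $\wk_\forall$ allowed in the last two phases. The line at the split would be valid and free of $\exists$. This cannot always be achieved.

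\begin{prop}\label{prop:six}
The valid formula $\dual q\vee(q\wedge\forall y.\dual p(y))\vee\exists x.p(x)$ cannot be derived from a valid $\exists$-free formula by $\exists$-steps and resource rules, in any order.
\end{prop}

The gap is in \cite[Lemma~30]{HSW}. An $\exists$-step may remove the last free occurrence of $y$ from $B$, and then it cannot be postponed past a step from $\forall y.(A\vee B)$ to $(\forall y.A)\vee B$. The two-phase theorem \cite[Theorem~18]{HSW} is unaffected, and it also follows from Theorem~\ref{thm:upper}.

\section{From Tableaux to Decomposed Proofs}\label{sec:tableaux}

\subsection{Games and Tableaux}

We read cut-free sequent proofs as strategies, in the manner of Coquand~\cite{coquand}. A \bfit{position} is a finite set of formulas. It is \bfit{won} if it contains $\ttt$ or two dual literals. In a \bfit{move}, Prover selects a member of the position, and the following is added:
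\begin{itemize}
\item for $A\vee B$, both $A$ and $B$;
\item for $A\wedge B$, one of $A$ and $B$, chosen by Opponent;
\item for $\exists x.A$, the formula $A[x/t]$, with a \bfit{witness} $t$ chosen by Prover;
\item for $\forall x.A$, the formula $A[x/y]$, with a variable $y$ chosen by Opponent.
\end{itemize}
Nothing is ever removed, so a strategy for a position also works for its supersets.

A \bfit{tableau} for $\Gamma$ is the finite tree of plays of a winning strategy from $\Gamma$, against an Opponent who answers each $\forall$ with one fresh variable, the \bfit{eigenvariable}. It branches only at conjunctions. A tableau for a formula $A$ is one for $\{A\}$. A strategy that wins within $h$ moves gives a tableau of height at most $h$, which has fewer than $2^{h+1}$ nodes. A tableau is \bfit{$m$-bounded} if its witnesses have size at most $m$.

Prover can follow a tableau against any Opponent. When he answers a $\forall$ with $y$, she substitutes $y$ for the eigenvariable in the remaining subtree, renaming later eigenvariables if necessary. This changes neither the shape of the subtree nor the sizes of its witnesses, and we do it tacitly.

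\subsection{Unfoldings}

We now postpone contractions by making them deep, as in~\cite{mckinley} and \cite[Theorem~29]{HSW}, but keep track of phases and sizes. Write $C\ll F$, and call $C$ an \bfit{unfolding} of $F$, for the least relation such that
\begin{itemize}
\item $C\vee C'\ll F$ if $C\ll F$ and $C'\ll F$;
\item $a\ll a$ for atoms $a$, and $\mathsf Qx.C\ll\mathsf Qx.F$ if $C\ll F$;
\item $C\ll F_1\vee F_2$ if $C\ll F_1$ or $C\ll F_2$;
\item $C_1\wedge C_2\ll F_1\wedge F_2$ if $C_1\ll F_1$ and $C_2\ll F_2$.
\end{itemize}
By induction, the free variables of an unfolding of $F$ are free in $F$, and every unfolding of $F[x/t]$ has the form $C[x/t]$ with $C\ll F$.

\begin{lemma}\label{lem:fold}
If $C\ll F$, there is a shift-free derivation from $C$ to $F$ consisting of the last three phases of~\eqref{eq:five}, of size polynomial in $|C|+|F|$.
\end{lemma}

\begin{proof}
We use induction on $F$. The formula $C$ is a disjunction of one or more formulas, each obtained by the clause for the root of~$F$. If $F$ is an atom, use $\ac$. If $F=F_1\wedge F_2$, merge these disjuncts by $\me$ into $C_1\wedge C_2$ with $C_i\ll F_i$. If $F=\mathsf Qx.F_1$, merge them by $\me_{\mathsf Q}$ into $\mathsf Qx.C_1$ with $C_1\ll F_1$. If $F=F_1\vee F_2$, either $C$ can be regrouped as $C_1\vee C_2$ with $C_i\ll F_i$, or $C$ unfolds one $F_i$ and we add the other by $\wk$ at the end. In each case the derivations from the induction hypothesis act on disjoint subformulas, so we can run them together phase by phase. Each subformula of $F$ accounts for $O(|C|^2)$ steps, and each line has size $O(|C|+|F|)$.
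\end{proof}

\begin{lemma}\label{lem:tableau}
If $A$ has an $m$-bounded tableau with $N$ nodes, then $A$ has a shift-free proof of the form~\eqref{eq:five}, with $\fff$-free $A_1,\dots,A_4$, of size polynomial in $N+m+|A|$.
\end{lemma}

\begin{proof}
For each node $\Gamma$ we construct a proof, consisting of the first two phases, of an $\fff$-free disjunction of unfoldings of members of $\Gamma$. At a leaf we take $\ttt$ or one $\ai$-step. At a $\vee$-move we keep the proof of the child.

For the other moves, each child adds one formula $F$. If all disjuncts proved for some child unfold members of $\Gamma$, we keep the proof of that child. Otherwise we regroup the conclusion of each child as $C\vee R$, where $C\ll F$ and the disjuncts of $R$ unfold members of $\Gamma$. The part $R$ may be absent, and then the steps that move it are omitted.
\begin{itemize}
\item At a move on $\exists x.G$ with witness $t$, we have $C=C'[x/t]$ with $C'\ll G$. Append the step from $C$ to $\exists x.C'$.
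\item At a $\forall$-move with eigenvariable $y$, start with $\ttt\to\forall y.\ttt$ and run the proof of the child under $\forall y$. Since $y$ is not free in $R$, we can finish with $\forall y.(C\vee R)\equiv(\forall y.C)\vee R$.
\item At a $\wedge$-move, start with $\ttt\to\ttt\wedge\ttt$ and run the two proofs in the two conjuncts, phase by phase. From $(C_1\vee R_1)\wedge(C_2\vee R_2)$, two $\sw$-steps and commutativity lead to $(C_1\wedge C_2)\vee R_1\vee R_2$.
\end{itemize}
Each node accounts for $O(N^2)$ steps. Each line has $O(N)$ atoms and quantifiers, and each atom has size at most $m|A|$. At the root we obtain an unfolding $A_3$ of $A$, and Lemma~\ref{lem:fold} completes the proof. Only its last phase can introduce~$\fff$.
\end{proof}

\section{From Shift-free Proofs to Tableaux}\label{sec:free}

\begin{lemma}\label{lem:free}
If $A$ has a shift-free proof of size $n$, then $A$ has a $2^n$-bounded tableau with $2^{O(n^2)}$ nodes.
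\end{lemma}

This section proves the lemma. As with atomic flows~\cite{GG}, we follow each literal of the proof to the conclusion, and we record where it ends by a Skolem term. Prover then asks only $n$ questions of the form ``can this place be reached?''. Removing Skolem functions afterwards would in general cost another exponential~\cite{BHW}. We avoid this because each question, though exponentially long, ends at Opponent's first refusal.

Let $F_0=\ttt,F_1,\dots,F_\ell=A$ be the lines, so that $\ell+|A|\le n$. We treat $o$ and all variables that are free in some line as constants. In each line we take the bound variables to be distinct from these and from each other. Renamings between consecutive lines are left implicit.

\subsection{Names}

A \bfit{port} is an occurrence of a literal or of $\forall$. We give each port of each line a term as its \bfit{name}, starting from the last line. For a term or literal $u$ in a line, $u^*$ denotes the result of replacing each universally bound variable by the name of its quantifier.

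A port $p$ of $A$ is named $\hat p(\vec x)$, where $\hat p$ is a new function symbol and $\vec x$ lists the variables of the existential quantifiers above~$p$. Terms headed by a new symbol are \bfit{marked}. A port in the premise of a step inherits the name of its descendant, with two adjustments. For a step $B[x/t]\to\exists x.B$, we apply $[x/t^*]$ to the names, computing $t^*$ in the conclusion. For an $\me_\exists$-step, we replace the merged variable by that of the copy above the port. The following properties hold by induction, going from $F_\ell$ to~$F_0$.
\begin{enumerate}
\item[(N1)] Every variable in the name of a port is bound by an $\exists$ above that port. Indeed, apart from the two adjusted rules, only a shift can put a new $\exists$ above a port.
\item[(N2)] If a literal $a$ is named $\hat p(\vec s)$, and $b$ is the literal at the port $p$ of $A$, then $a^*=b^*[\vec x/\vec s]$. Indeed, each step applies the same substitution to $a^*$ and to the name of $a$.
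\item[(N3)] The names of a line contain at most $2^\ell|A|$ distinct marked subterms. Indeed, an $\exists$-step applies one substitution to all names, and the marked subterms of $t^*$ are already present and do not contain $x$. An $\me_\exists$-step at most doubles the number, and no other step increases it.
\end{enumerate}
Note also that a marked term inside an argument of another one is always headed by the symbol of a universal port.

\subsection{Tests}

An \bfit{address} is a subformula occurrence of $A$ together with closed terms for the existential quantifiers above it. So a closed marked term $\hat p(\vec s)$ denotes an address. Prover starts at the root of $A$ and moves at addresses that she has reached. She records Opponent's reply at each address, and reuses it if she comes there again. A closed marked term is \bfit{visited} once she has reached its address and, for a universal port, has also moved there. In the latter case its \bfit{value} is the variable supplied by Opponent. The value of any other closed term or literal is obtained by replacing its maximal marked subterms by their values. To pass an $\exists$ with the closed term $s$, Prover plays the value of $s$. Thus, when the address $\hat p(\vec s)$ of a literal $b$ is visited, the position contains the value of $b^*[\vec x/\vec s]$.

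To \bfit{test} a closed marked term, Prover takes its unvisited marked subterms in order of increasing size, and walks from the root to each of them. This order ensures that the values she needs are defined. If a reply at a conjunction, new or recorded, leaves the required path, she stops the whole test and declares the term \bfit{dead}. One of its marked subterms can then never be visited. A closed term is \bfit{live} if all its marked subterms are visited. After its test, a term is either live or dead, and it stays so.

\subsection{The Strategy}

Prover goes through the lines from $F_0$ to $F_\ell$. For each line $F_i$ she chooses a \bfit{valuation} $\alpha_i$, which maps the existentially bound variables to live closed terms. She then tests $\nu\alpha_i$ for the name $\nu$ of every port, and calls the port live or dead accordingly. We define which subformula occurrences of the line are \bfit{good}:
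\begin{itemize}
\item $\ttt$ is good, $\fff$ is not, and a literal is good iff it is dead;
\item $B\wedge C$ is good iff both parts are, and $B\vee C$ is good iff at least one is;
\item $\exists x.B$ is good iff $B$ is, and $\forall y.B$ is good iff this port is dead or $B$ is good.
\end{itemize}
The line $F_0$ is good. Suppose that $F_i$ is good. We choose $\alpha_{i+1}$ so that $F_{i+1}$ is good or Prover has won. It agrees with $\alpha_i$, and maps variables introduced by $\wk$ to $o$, except as stated below.
\begin{enumerate}
\item \emph{An $\ai$-step introducing literals $a,\dual a$.} If both are live, then by (N2) the position contains the values of $a^*\alpha_{i+1}$ and of its dual, so it is won. Otherwise $a\vee\dual a$ is good.
\item \emph{A step $B[x/t]\to\exists x.B$.} If some $\forall$ above the redex is dead, map $x$ to $o$. The subformula starting with that $\forall$ stays good, and nothing outside it changes. Otherwise $t^*\alpha_i$ is live, and we map $x$ to it. Then every port has the same instantiated name as its descendant, so the line stays good.
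\item \emph{An $\me_\exists$-step.} Map the merged variable to the term used in a good disjunct of the redex, if there is one, and otherwise to $o$. The ports in that disjunct keep their instantiated names, and by (N1) so do the ports outside the redex.
\item \emph{Any other step.} Every port has the same instantiated name as its descendant. Read $\exists x.B$ as $B$, and read $\forall y.B$ as $d\vee B$, where $d$ says that the port is dead. Each remaining rule then becomes a valid propositional implication.
\end{enumerate}
If Prover has not won by the last line, then $A$ is good. She makes a final walk from the root through good subformulas, passing existential quantifiers with $\alpha_\ell$. Any port on this walk becomes visited and has live arguments, so it is not dead. Hence she can continue past every $\forall$, and she cannot end at a literal or at $\fff$. She reaches $\ttt$ and wins.

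\subsection{Counting}

By (N3), and since valuations are live, a test has at most $2^\ell|A|^2<4^n$ moves. With fresh eigenvariables, its tree is a single path with immediate exits at conjunctions, so it has at most $4^n$ outcomes. A play has at most $n$ tests, and the final walk has at most $n$ moves and $n$ outcomes. The tableau therefore has at most $n4^{n^2}$ branches, each of length at most $n4^n+n$. This gives $2^{O(n^2)}$ nodes.

To bound the witnesses, let the \emph{weight} of a term be its size when each maximal marked subterm counts as one symbol. This is the size of its value. Let $m_j\le|F_j|$ be the size of the witness of the step from $F_j$ to $F_{j+1}$, or $1$ if it is not an $\exists$-step. By induction from $F_\ell$, the arguments of marked subterms in the names of $F_i$ have weight at most $\prod_{j\ge i}m_j$. By induction from $F_0$, the terms in the range of $\alpha_i$ have weight at most $\prod_{j<i}m_j$. So every witness played has size at most $\prod_jm_j\le\prod_j|F_j|\le2^n$. This proves Lemma~\ref{lem:free}.\qed

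\section{The Cost of a Single Step}\label{sec:steps}

From the first shift onwards we transform tableaux step by step. An ordinary step roughly doubles the height. A shift makes Prover backtrack, which is a known source of exponentials in game semantics~\cite{aschieri}.

\begin{lemma}\label{lem:ordinary}
Let $P\to Q$ be a step other than a shift. If $P$ has an $m$-bounded tableau of height $h$, then $Q$ has an $m|P|$-bounded tableau of height at most $2h+4$.
\end{lemma}

\begin{proof}
Say that $\Delta$ \emph{forces} a property if, in at most two moves with witnesses of size at most $m|P|$, Prover can reach a position $\Delta'$ that is won or has the property. Define $\Delta\holds F$ by recursion on the number of connectives and quantifiers in $F$:
\[
\begin{array}{l@{\quad\text{iff}\quad}l}
\Delta\holds a&\Delta\text{ forces that }a\in\Delta';\\
\Delta\holds A\vee B&\Delta\text{ forces that }\Delta'\holds A\text{ and }\Delta'\holds B;\\
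\Delta\holds A\wedge B&\Delta\text{ forces that }\Delta'\holds A\text{ or }\Delta'\holds B;\\
\Delta\holds\forall x.A&\Delta\text{ forces that }\Delta'\holds A[x/y]\text{ for some variable }y;\\
\Delta\holds\exists x.A&\text{for each $t$ with $|t|\le m$, }\Delta\text{ forces that }\Delta'\holds A[x/t].
\end{array}
\]
The relation is preserved when $\Delta$ grows. If $F\in\Delta$, then $\Delta\holds F$, and at most one move is needed for the clause of $F$.

Suppose that $\Gamma$ has an $m$-bounded tableau of height $h$, and $\Delta\holds F$ for all $F\in\Gamma$. Then Prover wins from $\Delta$ within $2h+4$ moves. She follows the tableau, maintaining the relation with two moves per inner node, and at a leaf she obtains the one or two winning atoms in four moves. So it suffices to show $\{Q\}\holds P$.

We show that $Q'\in\Delta$ implies $\Delta\holds P'$, whenever $P'$ and $Q'$ are corresponding subformulas of $P$ and $Q$ containing the redex, with the variables bound above them replaced by terms of size at most $m$. We use induction on the depth of the redex in $P'$. If the depth is positive, the formulas have the same root, and one move on $Q'$ meets the clause for $P'$. If it is zero, we have the following cases, in the notation of Figure~\ref{fig:KS1}.
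\begin{itemize}
\item $\forall$, $\ai$: one move wins. For $\ac$ and $\cfa$ no move is needed.
\item $\ttt$, $\exists$, $\wk$, $\wk_\forall$: one move wins or adds $P'$, and a second meets its clause. The witness for $\exists$ has size at most $m|P|$.
\item $\mix$, $\sw$, $\me$, commutativity, associativity: Prover moves on the displayed connectives of $Q'$, at most twice in any play. For $\mix$ she obtains $A$ and $B$. For $\sw$ she obtains $C$ and one of $A,B$. For $\me$ she obtains $A,B$ or $C,D$. For the equations she obtains all the disjuncts or one conjunct. Each outcome meets the clause for $P'$.
\item $\me_\forall$ and the equations for $\forall$, in either direction: two moves add $A[x/y]$ and $B[x/y]$, or an instance of $A$ when two quantifiers are exchanged. This meets the clause for $P'$.
\item $\me_\exists$: for each $t$, two moves add $A[x/t]$ and $B[x/t]$. So $\Delta\holds\exists x.A$ and $\Delta\holds\exists x.B$ hold already.
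\item $\exists x.\exists y.A\to\exists y.\exists x.A$: for any two witnesses, two moves add the instance of $A$. So $\Delta\holds(\exists y.A)[x/t]$ holds already.
\item $\exists x.(A\wedge B)\to(\exists x.A)\wedge B$: for each $t$, at most two moves add $A[x/t]$ or $B$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:shift}
Let $P\to Q$ be a shift. If $P$ has an $m$-bounded tableau with $N$ nodes, then $Q$ has an $m$-bounded tableau of height at most $2N$.
\end{lemma}

\begin{proof}
We prove a stronger statement by induction on $N$. Let $\Gamma$ have an $m$-bounded tableau with $N$ nodes, and let $\Delta$ and $\mathcal B$ be sets of formulas such that each $F\in\Gamma$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $F\in\Delta$;
\item[(b)] a shift leads from $F$ to a member of $\Delta$;
\item[(c)] $F=\exists x.A$, and $\exists x.(A\wedge B)\in\Delta$ for some $B\in\mathcal B$ in which $x$ is not free.
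\end{enumerate}
Then within $2N$ moves from $\Delta$, with witnesses of size at most $m$, Prover wins or obtains a member of $\mathcal B$. The lemma is the case $\Gamma=\{P\}$, $\Delta=\{Q\}$, $\mathcal B=\emptyset$.

Atoms can only satisfy (a), so if $\Gamma$ is won, then so is $\Delta$. Otherwise let the first move of the tableau be on $F$. In case (a), and in case (b) when the redex is a proper subformula, Prover makes the same move on the corresponding member of $\Delta$. The formulas added to $\Gamma$ satisfy (a) or (b), and the induction hypothesis applies. In case (c), with witness $t$, she plays $t$ on $\exists x.(A\wedge B)$ and moves on the conjunction. Either she obtains $B\in\mathcal B$, or she obtains $A[x/t]$ and the induction hypothesis applies.

There remains the case $F=(\exists x.A)\wedge B$ with $\exists x.(A\wedge B)\in\Delta$. Prover first applies the induction hypothesis to the subtree for $\Gamma\cup\{\exists x.A\}$, with $\mathcal B\cup\{B\}$ in place of $\mathcal B$. If the outcome is that she obtains $B$, she continues with the subtree for $\Gamma\cup\{B\}$ and the set $\mathcal B$. The two subtrees have fewer than $N$ nodes in total.
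\end{proof}

\section{Short Proofs with $k$ Shifts}\label{sec:short}

\subsection{The Formulas}

The formula $A_{k,n}$ expresses that a property which holds at $0$ and is closed under successor holds at $\exp_{k+1}(n)$. Its short proof follows the usual method of shortening inductive predicates, which passes from $J(a)$ to $\forall b.(J(b)\imp J(b+2^a))$; see~\cite{orevkov,pudlak}. That passage doubles the formula. To keep linear size with one quantifier per level, we let the variables range over tuples, with one entry for each level.

Fix $k$ and $n$. We use a unary predicate $p$ and binary predicates $e,r_1,\dots,r_k$, and write $r_0(x,y)$ for $p(x)$. There are a constant $\mathbf 0$ and the following function symbols, listed with their intended meaning on tuples $x=(x_0,\dots,x_k)\in\mathbb N^{k+1}$. Here $x[i:=a]$ is $x$ with its $i$th entry replaced by $a$.
\[
\begin{array}{l@{\qquad}l}
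\zero_i(x)=x[i:=0],\quad\inc_i(x)=x[i:=x_i+1],\quad\pt_i(x,y)=y[i:=x_i]&(0\le i\le k)\\
\add_i(x,y)=y[i-1:=y_{i-1}+2^{x_i}]&(1\le i\le k)\\
\jump_j(x)=x[k:=x_k+2^j]&(1\le j\le n)
\end{array}
\]
We write $\jump_0$ for $\inc_k$, and $\mathbf 0$ denotes the zero tuple. Define terms by $\mathbf 0_{-1}=\mathbf 0$ and $\mathbf 0_i=\zero_i(\mathbf 0_{i-1})$, and by $u_k=\jump_n(\mathbf 0_k)$ and $u_{i-1}=\add_i(u_i,\mathbf 0_{i-1})$. The tuple denoted by $u_0$ has entry $\exp_{k+1}(n)$ at index~$0$.

The \bfit{axioms} are the universal closures of the following formulas. In (T1)--(T6) we have $1\le i\le k$ and $1\le j\le n$, and in (T9) and (T10) we have $0\le i\le k$.
\begin{gather}
r_i(x,\zero_{i-1}(z))\imp r_{i-1}(x,z)\tag{T1}\\
r_{i-1}(x,z)\wedge r_{i-1}(\inc_{i-1}(z),z)\imp r_i(\zero_i(x),z)\tag{T2}\\
r_i(x,z)\wedge r_{i-1}(y,z)\imp r_i(\pt_i(x,y),z)\tag{T3}\\
r_i(x,\pt_{i-1}(y,z))\wedge r_{i-1}(y,z)\imp r_{i-1}(\add_i(x,y),z)\tag{T4}\\
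r_i(x,z)\wedge r_i(x,\add_i(x,z))\imp r_i(\inc_i(x),z)\tag{T5}\\
r_k(\jump_{j-1}(\jump_{j-1}(x)),z)\imp r_k(\jump_j(x),z)\tag{T6}\\
p(\zero_0(x))\qquad\quad p(x)\imp p(\pt_0(x,y))\qquad\quad\dual p(u_0)\tag{T7}\\
p(x)\imp p(\inc_0(x))\tag{T8}\\
e(y,z)\wedge r_i(x,y)\imp r_i(x,z)\qquad\quad e(y,z)\wedge r_i(z,x)\imp r_i(y,x)\tag{T9}\\
r_i(x,y)\imp r_i(x,y)\tag{T10}
\end{gather}
Let $A_{k,n}$ be the disjunction of the negations of all axioms and of the two formulas
\[
H=\exists z.\forall y.\dual e(y,z)\qquad\text{and}\qquad V=(\exists x.\ttt)\wedge\fff .
\]
Its only $\forall$ and its only $\dual e$-literal are in $H$. In this section, \bfit{small} means of size bounded by a fixed polynomial in $k+n$. For a tableau this refers to both the number of nodes and the witnesses.

\subsection{Auxiliary Statements}

Put $W_0(x)=p(x)$ and $W_i(x)=\forall y.(W_{i-1}(y)\imp r_i(x,y))$ for $1\le i\le k$. The \bfit{auxiliary statements} are the universal closures of
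\[
\begin{array}{l@{\quad}l@{\qquad}l@{\quad}l}
(\mathrm L1_i)&W_i(x)\imp W_{i-1}(x)&(\mathrm L4_i)&W_i(x)\wedge W_{i-1}(y)\imp W_{i-1}(\add_i(x,y))\\
(\mathrm L2_i)&W_{i-1}(x)\imp W_i(\zero_i(x))&(\mathrm L5_i)&W_i(x)\imp W_i(\inc_i(x))\\
(\mathrm L3_i)&W_i(x)\wedge W_{i-1}(y)\imp W_i(\pt_i(x,y))&(\mathrm L6_j)&W_k(x)\imp W_k(\jump_j(x))
\end{array}
\]
for $1\le i\le k$ and $1\le j\le n$. We list them as $L_1,\dots,L_d$, taking $(\mathrm L1_i),\dots,(\mathrm L5_i)$ for $i=1,\dots,k$ in turn, and then $(\mathrm L6_1),\dots,(\mathrm L6_n)$. We read a hypothesis $W_{-1}$ as absent. Then $(\mathrm L2_0)$, $(\mathrm L3_0)$ and $(\mathrm L5_0)$ are axioms, $(\mathrm L1_0)$ is not needed, and $(\mathrm L6_0)$ is $(\mathrm L5_k)$.

Say that Prover \bfit{knows} $F$ if $\dual F$ is in the position. If the position contains both $F$ and $\dual F$, she wins by copying Opponent's choices, with a tableau of $O(|F|)$ nodes. She can therefore use modus ponens on an instance of a known implication whose hypotheses she knows. She instantiates its negation and moves on the conjunctions, and Opponent either loses on a small side branch or lets her know the conclusion. In particular:
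\begin{enumerate}
\item[(E)] If she knows $W_i(x)$ and $W_{i-1}(z)$, she can learn $r_i(x,z)$.
\item[(I)] If $W_i(x)$ is in the position, then after at most two moves she knows $W_{i-1}(z)$ for some $z$, and wins by learning $r_i(x,z)$.
\end{enumerate}
For $i=0$ both hold with no moves and any $z$.

\begin{lemma}\label{lem:aux}
The formulas $L_j\vee A_{k,n}\vee\dual{L_1}\vee\dots\vee\dual{L_{j-1}}$ for $1\le j\le d$, and the formula $A_{k,n}\vee\dual{L_1}\vee\dots\vee\dual{L_d}$, have small tableaux.
\end{lemma}

\begin{proof}
After taking the disjunction apart and opening $L_j$, Prover knows the axioms, the earlier statements and the hypotheses of $L_j$. She applies (I) to the conclusion of $L_j$ and continues as follows.
\[
\begin{array}{l|l|l}
\text{statement}&\text{known from (I)}&\text{she learns}\\\hline
\mathrm L1_i&W_{i-2}(z)&W_{i-1}(\zero_{i-1}(z))\text{ by }\mathrm L2_{i-1}\\
\mathrm L2_i&W_{i-1}(z)&W_{i-2}(z)\text{ by }\mathrm L1_{i-1}\text{, and }W_{i-1}(\inc_{i-1}(z))\text{ by }\mathrm L5_{i-1}\\
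\mathrm L3_i&W_{i-1}(z)&W_{i-2}(z)\text{ by }\mathrm L1_{i-1}\\
\mathrm L4_i&W_{i-2}(z)&W_{i-1}(\pt_{i-1}(y,z))\text{ by }\mathrm L3_{i-1}\\
\mathrm L5_i&W_{i-1}(z)&W_{i-1}(\add_i(x,z))\text{ by }\mathrm L4_i\\
\mathrm L6_j&W_{k-1}(z)&W_k(\jump_{j-1}(\jump_{j-1}(x)))\text{ by }\mathrm L6_{j-1}\text{, used twice}
\end{array}
\]
In each row, (E) now gives the hypotheses of the axiom with the same number, and the conclusion of that axiom wins.

For the last formula, Prover learns each $W_i(\mathbf 0_i)$ from $(\mathrm L2_i)$, then $W_k(u_k)$ from $(\mathrm L6_n)$, and then $W_{k-1}(u_{k-1}),\dots,W_0(u_0)$ from $(\mathrm L4_k),\dots,(\mathrm L4_1)$. She wins with the axiom $\dual p(u_0)$.
\end{proof}

\subsection{Removing the Cuts}

It remains to remove the disjuncts $\dual{L_j}$. Put $K_i=\exists x.(W_i(x)\wedge\dual{W_i(x)})$ for $1\le i\le k$. This formula will collect all cuts on instances of $W_i$. Consider the disjunction
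\begin{equation}\label{eq:list}
A_{k,n}\vee K_1\vee\dots\vee K_k\vee\dual{L_1}\vee\dots\vee\dual{L_d},
\end{equation}
and let $Y$ be any initial segment of it that includes $A_{k,n}$. Note that $Y$ is closed. Write $P\short Q$ if there is a small shift-free derivation from $P$ to $Q$. Call a small formula $M$ \bfit{$Y$-simple} if it is built with $\wedge$ and $\vee$ from literals in $r_0,\dots,r_k$ and from instances of $W_i$ and $\dual{W_i}$ for which $K_i$ is a disjunct of $Y$.

\begin{lemma}\label{lem:absorb}
Let $M$ be $Y$-simple.
\begin{enumerate}
\item If $P$ is a small disjunction of disjuncts of $Y$, then $P\short Y$.
\item $\exists x.Y\short Y$.
\item $M\wedge\dual M\short Y$.
\item If $R$ is small and $\dual M\vee R$ has a small tableau, then $M\short Y\vee R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from Lemma~\ref{lem:fold}, since $P\ll Y$. For part 2, apply $\ttt$, the converse of a shift, $\wk$ and $\sw$, together with commutativity, and finish by part 1:
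\[
\exists x.Y\short\exists x.(\ttt\wedge Y)\short(\exists x.\ttt)\wedge Y\short(\exists x.\ttt)\wedge(\fff\vee Y)\short V\vee Y\short Y.
\]
For part 3, two $\sw$-steps with regrouping lead from $(M_1\wedge M_2)\wedge(\dual{M_1}\vee\dual{M_2})$ to $(M_1\wedge\dual{M_1})\vee(M_2\wedge\dual{M_2})$. Repeating this gives a disjunction of formulas $G\wedge\dual G$, where $G$ is an instance of some $r_i$ or $W_i$. By $\exists$-steps each becomes a negated axiom (T10) or $K_i$, and part 1 applies. For part 4, Lemma~\ref{lem:tableau} and part 3 give
\[
M\short M\wedge\ttt\short M\wedge(\dual M\vee R)\short(M\wedge\dual M)\vee R\short Y\vee R.\qedhere
\]
\end{proof}

The next lemma is the only place where a shift is used. System $\KS$ has no rule that moves a conjunct into the scope of a~$\forall$. We therefore move the body of the $\forall$ out, leaving behind only the literal $\dual e(y,z)$.

\begin{lemma}\label{lem:oneshift}
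Let $1\le i\le k$ and $Y=A_{k,n}\vee K_1\vee\dots\vee K_{i-1}$. There is a small derivation from $K_i$ to $Y$ with exactly one shift.
\end{lemma}

\begin{proof}
Write $W_i(x)=\forall y.B(y)$, where $B(y)=\dual{W_{i-1}(y)}\vee r_i(x,y)$ is $Y$-simple. We first check that $\dual{B(y)}\vee\dual e(y,z)\vee B(z)\vee Y$ has a small tableau. After taking the disjunctions apart, Prover knows $e(y,z)$ and $W_{i-1}(z)$, and she wins by learning $r_i(x,z)$. She moves on the conjunction $\dual{B(y)}$. If Opponent lets her know $r_i(x,y)$, she uses the first axiom in (T9). If he adds $W_{i-1}(y)$, she wins by (I), (E) and the second axiom in (T9).

By Lemma~\ref{lem:absorb} we get $B(y)\short\dual e(y,z)\vee B(z)\vee Y$. We run this derivation under $\forall y$, move $\forall y$ inwards, and apply an $\exists$-step with witness $z$:
\[
\forall y.B(y)\short(\forall y.\dual e(y,z))\vee B(z)\vee Y\short H\vee B(z)\vee Y\short B(z)\vee Y.
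\]
Commutativity and one shift lead from $K_i$ to $\exists x.\exists z.(\dual{B(z)}\wedge\forall y.B(y))$. Under these two existential quantifiers we have
\[
\dual{B(z)}\wedge\forall y.B(y)\short\dual{B(z)}\wedge(B(z)\vee Y)\short(\dual{B(z)}\wedge B(z))\vee Y\short Y.
\]
Finally $\exists x.\exists z.Y\short Y$ by Lemma~\ref{lem:absorb}.
\end{proof}

\begin{lemma}\label{lem:short}
$A_{k,n}$ has a small $\KS$-proof with exactly $k$ shifts.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:aux} and~\ref{lem:tableau} and weakening, \eqref{eq:list} has a small shift-free proof. We remove its last $k+d$ disjuncts from right to left. Each time we derive, from the last disjunct, the segment $Y$ that precedes it, and then use $Y\vee Y\short Y$. For $K_i$ this is Lemma~\ref{lem:oneshift}. For $\dual{L_j}=\exists\vec x.M$, the formula $M$ is $Y$-simple, and the strategy of Lemma~\ref{lem:aux} gives a small tableau for $\dual M\vee Y$. So $\exists\vec x.M\short\exists\vec x.(Y\vee Y)\short Y$ by Lemma~\ref{lem:absorb}. There are $6k+n$ stages, each a small derivation in a small context.
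\end{proof}

\section{Limits of Decomposition}\label{sec:lower}

\subsection{The Width of Decomposed Proofs}

For $g\in\mathbb N$ we define a structure $\mathfrak M_g$ on $\mathbb N^{k+1}$. The function symbols have their intended meaning, which does not depend on~$g$, and $e$ is equality. For a number $a$ and a tuple $z$, put $v_0(a,z)=a$ and $v_i(a,z)=v_{i-1}(z_{i-1}+2^a,z)$. Let
\[
r_i(x,z)\quad\text{iff}\quad v_j(x_j,z)\le g\text{ for all }j\le i.
\]
In particular, $p(x)$ means $x_0\le g$.

\begin{lemma}\label{lem:model}
If $g<\exp_{k+1}(n)$, then all axioms other than \textup{(T8)} hold in $\mathfrak M_g$, and \textup{(T8)} holds at every $x$ with $x_0\ne g$.
\end{lemma}

\begin{proof}
The number $v_j(a,z)$ depends only on $a$ and $z_0,\dots,z_{j-1}$. This gives (T1) and the identities
\begin{gather*}
v_i(0,z)=v_{i-1}(z_{i-1}+1,z),\qquad
v_{i-1}(y_{i-1}+2^{x_i},z)=v_i(x_i,\pt_{i-1}(y,z)),\\
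v_i(x_i+1,z)=v_i(x_i,\add_i(x,z)).
\end{gather*}
For (T2), (T4) and (T5) respectively, these identities derive the inequality of highest index in the conclusion from one hypothesis. The other hypothesis contains the remaining inequalities. All other claims follow directly from the definitions and the value of~$u_0$.
\end{proof}

Call a formula \bfit{tame} if it satisfies two conditions. First, the first argument of every $\dual e$-literal is a universally bound variable, and such variables occur nowhere else. Second, for each quantifier $\forall y$, all literals in which it binds $y$ have the same second argument, which is a variable bound by an $\exists$ above $\forall y$.

\begin{lemma}\label{lem:tame}
The middle formula of a decomposed proof of $A_{k,n}$ is tame.
\end{lemma}

\begin{proof}
The formula $A_{k,n}$ is tame, so we check that resource steps preserve tameness from conclusion to premise. Read in this direction, $\wk$ deletes a subformula, $\wk_\forall$ and $\cfa$ delete or add a vacuous quantifier, $\ac$ copies an atom, and $\me$ leaves the quantifiers above each atom unchanged. The rule $\me_\forall$ divides the literals of one $\forall$ between two copies. For $\me_\exists$, each $\forall$ in the scope of the divided $\exists$ goes entirely under one copy. No equation changes the binder of a variable occurrence, or the order of a $\forall$ and an $\exists$ that bind variables in the same literal.
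\end{proof}

\begin{lemma}\label{lem:width}
Every decomposed proof of $A_{k,n}$ has width at least $\exp_{k+1}(n)$.
\end{lemma}

\begin{proof}
Let $C$ be the middle formula, and take a sequent proof of $C$ as in Lemma~\ref{lem:MLL}. We may assume that the eigenvariables are distinct and that each is free only in the subproof of its premise. We assign tuples to all variables. Variables that are not eigenvariables get $\mathbf 0$. We then treat the $\forall$-inferences starting from the root. If $\forall y.B$ is introduced and $y$ is not free in $B$, then $y$ gets $\mathbf 0$. Otherwise, by tameness, $y$ occurs in $B$ only in literals $\dual e(y,t)$ for a single term $t$. The variables of $t$ are free in the conclusion of the inference, so they already have tuples, and we give $y$ the tuple denoted by $t$. As a result, the two arguments of every $\dual e$-literal in an axiom of the sequent proof denote the same tuple.

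Let $X$ consist of $\mathbf 0$ and the tuples denoted by the witnesses of the $\exists$-inferences. The proof is linear, so there is one such inference for each $\exists$ in $C$. As $C$ also contains an atom, $|X|$ is at most the width. Suppose that $|X|<\exp_{k+1}(n)$, and choose $g<\exp_{k+1}(n)$ with $g\ne x_0$ for all $x\in X$.

Evaluate formulas in $\mathfrak M_g$ with two changes: quantifiers range over $X$, and all $\dual e$-literals are false. We claim that, under our assignment, every sequent of the proof contains a true formula. In an axiom $\vdash e(y,t),\dual e(y,t)$ the first literal is true, and the other axioms are clear. An $\exists$-inference preserves the claim because its witness denotes a member of $X$. A $\forall$-inference preserves it because the truth of $B$ does not depend on $y$. The propositional rules clearly preserve it. Hence $C$ is true.

The resource rules involve neither negation nor substitution, and they are sound for any non-empty quantifier range. So $A_{k,n}$ is true as well. But $H$ and $V$ are false. The negated axioms contain no $\dual e$, so they are false by Lemma~\ref{lem:model} and the choice of $g$. This is a contradiction.
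\end{proof}

\subsection{The Existential Rule Cannot Be Postponed}

\begin{proof}[Proof of Proposition~\ref{prop:six}]
Suppose that the formula is derived in this way from an $\exists$-free formula $F$. For each permitted rule, a literal or $\forall$ of the premise lies inside a conjunction iff its descendant does. So every $\forall$ of $F$ lies inside a conjunction, and no literal $p(t)$ of $F$ does. Hence no $p(t)$ is in the scope of a quantifier. On the other hand, the argument of each $\dual p$-literal of $F$ is a universally bound variable, because this holds for its descendants.

Take the domain $\{0,1\}$, give all free variables and functions the constant value $0$, let $q$ be true, and let $p$ hold only at $1$. If $F$ is valid, it stays true when every universally bound variable is set to $1$. Then all its $\dual q$-, $p$- and $\dual p$-literals are false. Now erase quantifiers and arguments throughout the derivation, and regard $q,\dual q,p,\dual p$ as independent propositional variables, of which only $q$ is true. The first line is true and every step preserves truth. But the last line $\dual q\vee(q\wedge\dual p)\vee p$ is false.
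\end{proof}

\section{Summary and Proof of the Main Results}\label{sec:summary}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Lemma~\ref{lem:free} to the part of the proof before the first shift, or to the whole proof if $k=0$. Treat each remaining step by Lemma~\ref{lem:ordinary} or~\ref{lem:shift}. The product of the sizes of the lines is at most $2^n$, so the resulting tableau for $A$ is $4^n$-bounded.

We claim that it has at most $\exp_{k+1}(O(n^2))$ nodes. For $k=0$ this is Lemma~\ref{lem:free}. For $k\ge1$, let $h_j$ be the height just before shift $j+1$, or at the end if $j=k$. A step other than a shift at most doubles $h+4$. Therefore
\[
h_1\le2^{O(n^2)}\qquad\text{and}\qquad h_{j+1}+4\le2^n(2^{h_j+2}+4)\le2^{h_j+n+3}.
\]
With $b_j=h_j+2n+4$ this gives $b_{j+1}\le2^{b_j}$. The number of nodes is thus at most $2^{b_k}\le\exp_k(b_1)$, as claimed.

Lemma~\ref{lem:tableau} now gives a proof of the form~\eqref{eq:five} at polynomial cost. Since $\exp_{k+1}(x)^a\le\exp_{k+1}(ax)$ for integers $a,x\ge1$, this cost is absorbed by a constant $c$ that does not depend on $k$.
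\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The two parts are Lemmas~\ref{lem:short} and~\ref{lem:width}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:cost} and~\ref{cor:hierarchy}]
The upper bounds follow from Theorem~\ref{thm:upper}, using $k\le n$ for $D(n)$. For the lower bounds, put $a=\lfloor n^\varepsilon\rfloor$ with a sufficiently small fixed $\varepsilon>0$, and apply Theorem~\ref{thm:lower} to $A_{k,a}$ and to $A_{a,a}$. The upper bounds are on size and the lower bounds are on width, so both hold for width. By Theorem~\ref{thm:CP} they transfer to combinatorial proofs. Finally, if $A_{k,n}$ has a proof of size $m$ with $j$ shifts, the two theorems give $\exp_{j+1}(cm^2)\ge\exp_{k+1}(n)$, that is, $cm^2\ge\exp_{k-j}(n)$.
\end{proof}

\section{Conclusion}

In the worst case, turning a $\KS$-proof with $k$ shifts into a decomposed or combinatorial proof takes exactly $k+1$ exponentials. The responsible step is invisible in the graph of a formula, since both sides of~\eqref{eq:shift} have the same graph. It is also dispensable for provability. Yet, when it is interleaved with the other rules, it can do the work of quantified cuts. Removing this one direction of one equation leaves a complete system whose proofs translate into combinatorial proofs of singly exponential size.

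We have not determined the degree of the polynomial at the top of the tower. In particular, we do not know whether $n^2$ can be replaced by $n$ in Theorem~\ref{thm:upper}.

\begin{thebibliography}{99}
\bibitem{AB} J.~P. Aguilera and M.~Baaz, ``Unsound inferences make proofs shorter,'' \emph{J. Symbolic Logic}, vol.~84, no.~1, 2019. arXiv:1608.07703.
\bibitem{allett} C.~Allett, ``Non-elementary compression of first-order proofs in deep inference using epsilon-terms,'' in \emph{LICS}, 2024.
\bibitem{aschieri} F.~Aschieri, ``Game semantics and the geometry of backtracking: a new complexity analysis of interaction,'' \emph{J. Symbolic Logic}, vol.~82, no.~2, 2017.
\bibitem{BG26} M.~Baaz and M.~Gamsakhurdia, ``Proof theory of quantifier shifts -- an overview,'' arXiv:2610.37887, 2026.
\bibitem{BHW} M.~Baaz, S.~Hetzl, and D.~Weller, ``On the complexity of proof deskolemization,'' \emph{J. Symbolic Logic}, vol.~77, no.~2, 2012.
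\bibitem{BL} M.~Baaz and A.~Leitsch, ``On Skolemization and proof complexity,'' \emph{Fundamenta Informaticae}, vol.~20, 1994.
\bibitem{brunnler} K.~Br\"unnler, \emph{Deep Inference and Symmetry in Classical Proofs}. Logos Verlag, 2004.
\bibitem{BrG} P.~Bruscoli and A.~Guglielmi, ``On the proof complexity of deep inference,'' \emph{ACM Trans. Computational Logic}, vol.~10, no.~2, 2009.
\bibitem{coquand} T.~Coquand, ``A semantics of evidence for classical arithmetic,'' \emph{J. Symbolic Logic}, vol.~60, no.~1, 1995.
\bibitem{das} A.~Das, ``On the relative proof complexity of deep inference via atomic flows,'' \emph{Logical Methods in Computer Science}, vol.~11, no.~1, 2015.
\bibitem{gentzen} G.~Gentzen, ``Untersuchungen \"uber das logische Schlie{\ss}en,'' \emph{Math. Zeitschrift}, vol.~39, 1935.
\bibitem{GG} A.~Guglielmi and T.~Gundersen, ``Normalisation control in deep inference via atomic flows,'' \emph{Logical Methods in Computer Science}, vol.~4, no.~1, 2008.
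\bibitem{herbrand} J.~Herbrand, ``Recherches sur la th\'eorie de la d\'emonstration,'' Ph.D. thesis, Universit\'e de Paris, 1930.
\bibitem{pws} D.~J.~D. Hughes, ``Proofs without syntax,'' \emph{Annals of Mathematics}, vol.~164, no.~3, 2006.
\bibitem{fopws} D.~J.~D. Hughes, ``First-order proofs without syntax,'' arXiv:1906.11236, 2019.
\bibitem{HSW} D.~J.~D. Hughes, L.~Stra{\ss}burger, and J.-H. Wu, ``Combinatorial proofs and decomposition theorems for first-order logic,'' in \emph{LICS}, 2021. Long version: arXiv:2104.13124.
\bibitem{mckinley} R.~McKinley, ``A sequent calculus demonstration of Herbrand's theorem,'' arXiv:1007.3414, 2010.
\bibitem{orevkov} V.~P. Orevkov, ``Lower bounds for increasing complexity of derivations after cut elimination,'' \emph{J. Soviet Mathematics}, vol.~20, 1982.
\bibitem{pudlak} P.~Pudl\'ak, ``The lengths of proofs,'' in \emph{Handbook of Proof Theory}. Elsevier, 1998.
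\bibitem{ralph} B.~Ralph, ``Herbrand proofs and expansion proofs as decomposed proofs,'' \emph{J. Logic and Computation}, vol.~30, 2020.
\bibitem{statman} R.~Statman, ``Lower bounds on Herbrand's theorem,'' \emph{Proc. Amer. Math. Soc.}, vol.~75, 1979.
\end{thebibliography}

\end{document}
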